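\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\FF{\mathbb F}
\newcommand{\s}{{\mathfrak{sl}(2)}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Aone}{\mathbb A^1}
\newenvironment{proof}{\noindent{\bf Proof:} }{ QED\medskip}

\begin{document}

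\title{\bf Non-standard realisations of $\s$ in the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Rausch de Traubenberg, Slupinski and Tanas\u{a} conjectured that every realisation of $\s$ in the Weyl algebra $A_1$ is obtained from a standard one by automorphisms of $A_1$ and of $\cU(\s)$. We show that this is false: for every value of the Casimir operator there are families of inequivalent realisations of arbitrarily large dimension. We then prove that the conjecture holds for realisations which generate the skew field of fractions of $A_1$. For irrational central characters we classify the realisations which generate the fixed field of a finite group, and those which generate a subfield of index two.
\end{abstract}

\section{Introduction}

Let $A_1$ be the first Weyl algebra over $\CC$, with generators $p,q$ such that $[p,q]=1$. A realisation of $\s$ in $A_1$ is an injective Lie algebra homomorphism $f:\s\to A_1$. It amounts to a triple of non-zero elements $X,Y,H$ with $[H,X]=2X$, $[H,Y]=-2Y$ and $[X,Y]=H$. In \cite{Jo}, A. Joseph determined the realisations for which $\ad(H)$ is diagonalisable on $A_1$. Up to automorphisms of $A_1$ and $\s$ they form the family $\cN$ consisting of
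$$
\begin{array}{llll}
f_I: & X=-\frac12q^2, & Y=\frac12p^2, & H=qp+\frac12,\\[1mm]
f_\beta\ \ (\beta\in\CC): & X=q^2p+\beta q, & Y=-p, & H=2qp+\beta .
\end{array}
$$
He also noted that automorphisms of the enveloping algebra produce further examples. We call two realisations {\it equivalent} if they lie in the same orbit of $\Aut(A_1)\times\Aut(\cU(\s))$.

In \cite{RST}, M. Rausch de Traubenberg, M. J. Slupinski and A. Tanas\u{a} listed the finite-dimensional Lie algebras contained in $A_1$ and studied the family $\cN$; their $f_{II}^b$ is our $f_{b+2}$. At the end of their section 6 they conjectured that every realisation of $\s$ is equivalent to a member of $\cN$. Their list has since been given analogues for a real form of $A_1$ and for $\cU(\s)$ \cite{HG,He}, but to our knowledge no realisation inequivalent to the members of $\cN$ has been found.

In this article we disprove the conjecture. The simplest counterexamples are obtained by setting, for $\beta,c\in\CC$,
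\begin{equation}\label{example}
Q=q^{-1}-\tfrac c2\,q+\tfrac12\,q^2\big(qp+\beta+\tfrac12\big),\qquad P=q^{-2}-c-Q^2 .
\end{equation}
Then $[P,Q]=1$, and the negative powers of $q$ cancel in
\begin{equation}\label{triple}
X=Q^2P+\beta Q,\qquad Y=-P,\qquad H=2QP+\beta .
\end{equation}

To state the general results, let $D_1$ be the skew field of fractions of $A_1$ and let $K_f\subseteq D_1$ be the skew subfield generated by $f(\s)$. The {\it index} of $f$ is the dimension of $D_1$ as a right $K_f$-vector space. We call $f$ {\it Galois} if $K_f$ is the fixed field of a finite group of automorphisms of $D_1$. We call $\beta$ a {\it parameter} of $f$ if $\frac12H^2+XY+YX=\frac12\beta(\beta-2)$. A {\it coordinate of degree $n$} is an element of the $\Aut(A_1)$-orbit of $q$ which has the form $q^n+\sum_{i<n}c_{ij}q^ip^j$. Finally, $\cT\subset\Aut(A_1)$ is the group of automorphisms
$$p\mapsto a^{-1}p,\qquad q\mapsto aq+\phi(p)\qquad(a\in\CC^*,\ \phi\in\CC[p]).$$
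Our first result is (Proposition \ref{galois}, Theorem \ref{inequiv} and Corollary \ref{moduli})

\begin{theorem}\label{intro-1}
To each $\beta\in\CC$ and each coordinate $z$ of degree $n\ge2$ there corresponds a Galois realisation $f_{\beta,z}$ of index $n$ and parameter $\beta$, such that:
\begin{enumerate}
\item[(i)] $f_{\beta,z}$ is not equivalent to any member of $\cN$;
\item[(ii)] $f_{\beta,z}$ and $f_{\beta',z'}$ are equivalent iff $\beta=\beta'$ and $z'\in\CC^*\gamma(z)$ for some $\gamma\in\cT$.
\end{enumerate}
In particular, for each value of the Casimir operator, the equivalence classes of index $n$ include a family parametrised by $\CC^{n-1}/\ZZ_{n+1}$.
\end{theorem}

The second result is a converse (Theorems \ref{index1} and \ref{classif}, Corollary \ref{index2}).

\begin{theorem}\label{intro-2}
Let $f$ be a realisation of $\s$ in $A_1$.
\begin{enumerate}
\item[(i)] $f$ has index one iff it is equivalent to some $f_\beta$, and $\beta$ is then unique.
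\end{enumerate}
Suppose now that the parameters of $f$ are not in $\QQ$.
\begin{enumerate}
\item[(ii)] $f$ is Galois of index $n\ge2$ iff it is equivalent to some $f_{\beta,z}$ with $z$ of degree $n$.
\item[(iii)] $f$ has index two iff it is equivalent to one of the realisations \eqref{example}--\eqref{triple}. The pair $(\beta,c^3)$ is a complete invariant.
\end{enumerate}
\end{theorem}
\noindent
The uniqueness in (i) answers a second question of \cite{RST}: distinct members of $\cN$ are inequivalent. Some hypothesis on the parameters is needed in (ii) and (iii), because $f_I$ is Galois of index two. We do not treat rational parameters there. Nor do we classify the realisations which are not Galois, but we show that they exist (Theorem \ref{nongalois}).

\begin{theorem}\label{intro-3}
For every $\beta\in\CC$ and every $j\ge2$ there is a realisation of parameter $\beta$ and index $2j$ which is not Galois.
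\end{theorem}

The proof of Theorem \ref{intro-1} is elementary and uses the conjugation method of I. Schur \cite{Sc}. For the other two theorems we reduce modulo primes and restrict to the centre. This technique is due to Y. Tsuchimoto \cite{Ts} and to A. Belov-Kanel and M. Kontsevich \cite{BK}, and A. Tikaradze applied it to fixed rings \cite{Ti}. It turns a realisation into a Poisson map from the plane to a quadric. The geometry which appears is close to that of the inequivalent affine lines in a quadric found by J. Blanc and I. van Santen \cite{BvS}, and of the \'etale maps of pseudo-planes found by A. Dubouloz and K. Palka \cite{DP}. Nothing here depends on Dixmier's conjecture for $A_1$, a proof of which has been announced in \cite{Zh}. Our examples do not contradict it, since $Q\notin A_1$.

\medskip

Section 2 collects facts about $A_1$ and the index, and section 3 contains the proof of Theorem \ref{intro-1}. We define the classical limit of a realisation in section 4 and study its geometry in section 5. Theorems \ref{intro-2} and \ref{intro-3} are proved in sections 6 and 7.

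\section{Properties of the Weyl algebra and the index}

Here we fix notation, show that the index is finite, and find the automorphisms of $A_1$ which preserve the algebra generated by $f_\beta(\s)$.

\subsection{Basic properties}

Set $\theta=qp$ and $\cA=A_1[q^{-1}]$. A {\it Weyl pair} is a pair $(P,Q)$ with $[P,Q]=1$.

\begin{enumerate}
\item[{\bf P1}] We have $\cA=\bigoplus_{k\in\ZZ}q^k\CC[\theta]$ and $a(\theta)q^k=q^ka(\theta+k)$. Elements of $q^k\CC[\theta]$ have {\it weight} $k$. The weight $k$ component of $A_1$ is $q^k\CC[\theta]$ if $k\ge0$. If $k<0$ it is $p^{-k}\CC[\theta]$, which does not contain $q^k$.
\item[{\bf P2}] The algebra $\cA$ embeds in the algebra $\hat\cA$ of series $\sum_{k\ge k_0}q^ka_k(\theta)$ with $a_k\in\CC[\theta]$. We write $O(q^{k_0})$ for such a series, and its first non-zero term is its {\it leading term}. Allowing $a_k\in\CC(\theta)$ gives a skew field containing $D_1$. In it the centraliser of $q^n$, $n\ne0$, is $\CC((q))$, since a periodic rational function is constant.
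\item[{\bf P3}] The centraliser of a non-scalar element of $A_1$ is commutative \cite{Di}.
\end{enumerate}

\begin{lemma}\label{monic}
Let $a\in A_1$ be such that $\ad(a)$ is locally nilpotent. If $a$ has degree $m\ge1$ in $p$, the coefficient of $p^m$ is a scalar. The same holds with $p$ and $q$ exchanged.
\end{lemma}
\begin{proof}
Order monomials by their degree in $p$ and then in $q$. Suppose that the top monomial of $a$ is $q^dp^m$ with $d\ge1$. If $b$ has top monomial $q^ip^j$ and $mi-dj\ne0$, then $[a,b]$ has top monomial $q^{i+d-1}p^{j+m-1}$, and the number $mi-dj$ changes by $d-m$. Start from $b=q$ if $d\ge m$ and from $b=p$ if $d<m$. This number then never vanishes, a contradiction.
\end{proof}

\subsection{The index}

Let $U_f$ be the subalgebra generated by $X,Y,H$. It is a noetherian domain with skew field of fractions $K_f$. We also write $f$ for the extension of $f$ to $\cU(\s)$. If $f'=\alpha\circ f\circ w^{-1}$ then $U_{f'}=\alpha(U_f)$, so the index and the Galois property depend only on the equivalence class.

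The element $\frac12H^2+XY+YX=\frac12H^2-H+2XY$ commutes with $X$ and $Y$, so it is a scalar by {\bf P3}. Hence $f$ has two parameters, $\beta$ and $2-\beta$. The elements
\begin{equation}\label{PQ}
P=-Y,\qquad Q=\tfrac12(H-\beta)P^{-1}
\end{equation}
form a Weyl pair which generates $K_f$, and \eqref{triple} holds. Conversely, \eqref{triple} defines a triple of parameter $\beta$ for any Weyl pair.

\begin{lemma}\label{finite}
The right $K_f$-vector space $D_1$ has a finite basis $d_1=1,d_2,\dots,d_n$ contained in $A_1$.
\end{lemma}
\begin{proof}
The $Y^iH^j$ are linearly independent. So there is $\epsilon>0$ such that the elements of $U_f$ of degree at most $m$ in $p,q$ form a space of dimension at least $\epsilon m^2$. If $N$ elements of $A_1$ are independent over $K_f$, then $N\epsilon m^2\le\frac12m^2+O(m)$. Thus the span of $A_1$ over $K_f$ is finite-dimensional. Left multiplication by a non-zero element of $A_1$ is injective on this span, hence bijective, and so the span is $D_1$.
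\end{proof}

The realisation $f_\beta$ has index one. The realisation $f_I$ has index two, since $U_{f_I}$ is the fixed ring of $(p,q)\mapsto(-p,-q)$. We write $U_\beta$ for $U_{f_\beta}$.

\begin{lemma}\label{stab}
If $\gamma\in\Aut(A_1)$ and $\gamma(U_\beta)=U_{\beta'}$, then $\beta=\beta'$ and $\gamma\in\cT$. Conversely, for $\gamma\in\cT$ there is $w\in\Aut(\cU(\s))$ with $\gamma\circ f_\beta=f_\beta\circ w$.
\end{lemma}
\begin{proof}
The algebra $U_\beta$ is graded by weight, and its component of weight $k>0$ is $(q^2p+\beta q)^k\CC[\theta]$. The non-zero elements of this component have degree at least $2k$ in $q$.

If $\gamma(p)\in U_{\beta'}$ had degree $k\ge1$ in $q$, its weight $k$ component would be a non-zero multiple of $q^k$ by Lemma \ref{monic}, which is impossible. Thus $\gamma(p)\in\CC[p]$, and likewise $\gamma^{-1}(p)\in\CC[p]$. It follows that $\gamma(p)=a^{-1}p+c$ and $\gamma(q)=aq+\phi(p)$. The weight two component of $\gamma(q^2p+\beta q)$ is $ca^2q^2$, so $c=0$. The weight one component is then $a(q^2p+\beta q)$, so $\beta=\beta'$.

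For the converse, $\cT$ is generated by scalings and by the maps $\exp\ad(cY^k)$ with $Y=-p$. Both kinds are induced by automorphisms of $\cU(\s)$.
\end{proof}

\section{A family of Galois realisations}

We now construct the $f_{\beta,z}$ from Weyl pairs in $\cA$ and decide when two of them are equivalent.

\subsection{Construction}

\begin{definition}
A Weyl pair $(P,Q)$ in $\hat\cA$ is {\rm $\beta$-adapted} if
$$P=-q(\theta+\beta)+O(q^2),\qquad Q=q^{-1}+O(1).$$
A homomorphism $\iota:A_1\to\hat\cA$ is $\beta$-adapted if $(\iota(p),\iota(q))$ is.
\end{definition}

\begin{lemma}\label{regular}
If $(P,Q)$ is a $\beta$-adapted pair in $\cA$, the triple \eqref{triple} lies in $A_1$.
\end{lemma}
\begin{proof}
We have $QP+\beta=-\theta+O(q)$. Hence $Y$ and $H$ are $O(1)$ and
\begin{equation}\label{Xlead}
X=Q(QP+\beta)=-q^{-1}\theta+O(1)=-p+O(1).
\end{equation}
An element of $\cA$ which is $O(1)$ lies in $A_1$ by {\bf P1}.
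\end{proof}

Let $z$ be a coordinate of degree $n\ge2$, and choose $z^\vee$ such that $(z^\vee,z)$ is a Weyl pair generating $A_1$. We have $[-\frac1nq^n\theta,q^{-n}]=1$. So by {\bf P2} a homomorphism $\iota:A_1\to\hat\cA$ with $\iota(z)=q^{-n}$ satisfies
\begin{equation}\label{rho}
\iota(z^\vee)=-\tfrac1n\,q^n\big(\theta+\rho(q)\big)
\end{equation}
for some $\rho\in\CC((q))$. Its image lies in $\cA$ iff $\rho$ is a Laurent polynomial. Two such homomorphisms into $\cA$ therefore differ by an automorphism of $\cA$ which fixes $q$ and adds a Laurent polynomial to $\theta$.

\begin{proposition}\label{exist}
There is a $\beta$-adapted homomorphism $\iota_{\beta,z}:A_1\to\cA$ which maps $z$ to $q^{-n}$. It is unique up to an automorphism of the target of the form $q\mapsto q$, $p\mapsto p+r(q)$, where $r\in\CC[q]$.
\end{proposition}
\begin{proof}
Start from the homomorphism $p\mapsto-q(\theta+\beta)$, $q\mapsto q^{-1}$. It maps $z$ to $q^{-n}+O(q^{1-n})$. For $k\ge1$, conjugation by $1+q^ka(\theta)$ changes this element by
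$$q^{k-n}\big(a(\theta-n)-a(\theta)\big)+O(q^{k-n+1}).$$
The difference operator is surjective on $\CC[\theta]$, so the terms after $q^{-n}$ can be removed one at a time. The product of the conjugating elements converges in $\hat\cA$, and we obtain $\iota:A_1\to\hat\cA$ with $\iota(z)=q^{-n}$. For $r\in q\CC[[q]]$, conjugation by $e^r$ fixes $q$ and maps $\theta$ to $\theta-qr'$. We use it to remove the positive powers of $q$ from $\rho$ in \eqref{rho}. The image of $\iota$ now lies in $\cA$. None of these conjugations changes leading terms, so $\iota$ is $\beta$-adapted.

A $\beta$-adapted homomorphism maps $q^{-k}a(\theta)$ to $q^ka(-\theta-\beta)+O(q^{k+1})$. It therefore extends to an isomorphism from the algebra of series $\sum_{k\ge k_0}q^{-k}a_k(\theta)$ onto $\hat\cA$. If $\iota$ and $\iota'$ are two solutions, then $\iota'\iota^{-1}$ is an automorphism of $\hat\cA$ which preserves leading terms and fixes $q^{-n}$. By {\bf P2} it fixes $q$ and adds an element of $q\CC[[q]]$ to $\theta$. This element is a polynomial by \eqref{rho}.
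\end{proof}

\begin{definition}
We set $f_{\beta,z}=\iota_{\beta,z}\circ f_\beta$. By Lemma \ref{regular} this is a realisation in $A_1$ of parameter $\beta$, and it is well defined up to $\Aut(A_1)$.
\end{definition}

\begin{example}\label{ex2}
{\rm The elements \eqref{example} satisfy $[P,Q]=[q^{-2},Q]=1$ and $Q^2=q^{-2}-c+q(\theta+\beta)+O(q^2)$. They form a $\beta$-adapted pair with $P+Q^2+c=q^{-2}$. So they define $f_{\beta,z}$ for $z=p+q^2+c$.}
\end{example}

\begin{proposition}\label{galois}
Let $f=f_{\beta,z}$ and let $G$ be the group of all automorphisms of $D_1$ which fix $K_f$ pointwise.
\begin{enumerate}
\item[(i)] $G=\{g_\zeta:\zeta^n=1\}$ with $g_\zeta(q)=\zeta q$, and $f$ is Galois of index $n$.
\item[(ii)] For some $\zeta$ we have $g_\zeta(p)=\zeta^{-1}p+r(q)$, where $r$ is a Laurent polynomial with a pole of order at least two.
\item[(iii)] Let $a\in A_1$. Then $a\in\CC[q]$ iff $\ad(a)$ is locally nilpotent and $G\cdot a\subset A_1$.
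\end{enumerate}
\end{proposition}
\begin{proof}
(i) Write $\iota=\iota_{\beta,z}$ and $\theta'=\theta+\rho(q)$, with $\rho$ as in \eqref{rho}. Then $\cA=\bigoplus_kq^k\CC[\theta']$, and we define $g_\zeta$ by $q\mapsto\zeta q$, $\theta'\mapsto\theta'$. The fixed ring $\cA_0=\bigoplus_kq^{nk}\CC[\theta']$ is generated by $\iota(A_1)$ and $\iota(z)^{-1}$, so its skew field of fractions is $K_f$. The sum $\bigoplus_{i=0}^{n-1}q^iK_f$ is stable under left multiplication by $\cA$ and hence equals $D_1$. Thus $f$ is Galois of index $n$. An element of $G$ is determined by the image of $q$. This is an $n$-th root of $q^n$, so it is some $\zeta q$ by {\bf P2}.

(ii) We have $g_\zeta(p)=\zeta^{-1}\big(p+q^{-1}(\rho(q)-\rho(\zeta q))\big)$. If (ii) fails, the polar part $\rho_-$ of $\rho$ lies in $\CC[q^{-n}]$. Then $\cA_0=\bigoplus_kq^{nk}\CC[\theta'-\rho_-]$ and $\theta'-\rho_-=\theta+{\rm const}+O(q)$. So the leading terms of elements of $\cA_0$ have weights divisible by $n$. This is false for $\iota(q)$.

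(iii) One direction is clear. Suppose that $\ad(a)$ is locally nilpotent and that $a$ has degree $m\ge1$ in $p$. Let $k\ge2$ be the order of the pole in (ii). By Lemma \ref{monic}, the leading term of $g_\zeta(a)$ is a scalar multiple of $q^{-km}$. Hence $g_\zeta(a)\notin A_1$ by {\bf P1}.
\end{proof}

\subsection{Inequivalence under $\Aut(A_1)\times\Aut(\cU(\s))$}

\begin{theorem}\label{inequiv}
The realisation $f_{\beta,z}$ is not equivalent to any member of $\cN$. It is equivalent to $f_{\beta',z'}$ iff $\beta=\beta'$ and $z'\in\CC^*\gamma(z)$ for some $\gamma\in\cT$.
\end{theorem}
\begin{proof}
The index distinguishes $f=f_{\beta,z}$ from the $f_{\beta'}$, and from $f_I$ if $n>2$. If $n=2$, then by Proposition \ref{galois}(i) and (ii) no non-trivial automorphism of $A_1$ fixes $U_f$ pointwise. This distinguishes $f$ from $f_I$.

Write $f'=f_{\beta',z'}$, $\iota=\iota_{\beta,z}$ and $\iota'=\iota_{\beta',z'}$. Suppose that $\alpha(U_f)=U_{f'}$ with $\alpha\in\Aut(A_1)$. Then $z$ and $z'$ have the same degree $n$, and $\alpha$ conjugates the group $G$ of $f$ to that of $f'$. By Proposition \ref{galois}(iii), $\alpha(\CC[q])=\CC[q]$. Since $q$ is an eigenvector of both groups, $\alpha(q)=cq$ with $c\in\CC^*$.

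We claim that $U_\beta$ and $z$ generate $A_1$. The algebra they generate contains $\theta$, so it contains the weight $n$ component $q^n$ of $z$. Applying $\ad(p)^{n-1}$ shows that it contains $q$, which proves the claim. Hence $\iota(A_1)$ is generated by $U_f$ and $q^{-n}$, and so $\alpha\iota(A_1)=\iota'(A_1)$. The automorphism $\gamma=\iota'^{-1}\alpha\iota$ of $A_1$ maps $U_\beta$ onto $U_{\beta'}$ and $z$ to $c^{-n}z'$. By Lemma \ref{stab}, $\beta=\beta'$ and $\gamma\in\cT$.

Conversely, let $\beta=\beta'$ and $z'\in\CC^*\gamma(z)$, where $\gamma\in\cT$ and $\gamma(p)=a^{-1}p$. Then $\gamma(z)=a^nz'$. Let $\sigma$ be the scaling $(p,q)\mapsto(a^{-1}p,aq)$. The homomorphism $\sigma\iota'\gamma$ is $\beta$-adapted and maps $z$ to $q^{-n}$. By Proposition \ref{exist} and Lemma \ref{stab}, $f$ is equivalent to $\sigma\iota'\gamma f_\beta=\sigma f'w$.
\end{proof}

\begin{corollary}\label{moduli}
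For ${\bf c}\in\CC^{n-1}$ set $z_{\bf c}=p+q^n+\sum_{i=0}^{n-2}c_iq^i$. Then $f_{\beta,z_{\bf c}}$ and $f_{\beta,z_{\bf c'}}$ are equivalent iff there is $a$ with $a^{n+1}=1$ and $c_i'=a^{i+1}c_i$ for all $i$.
\end{corollary}
\begin{proof}
In the equation $\gamma(z_{\bf c})=a^nz_{\bf c'}$, the coefficient of $q^{n-1}$ gives $\phi=0$. The remaining coefficients give the stated conditions.
\end{proof}

\section{The classical limit of a realisation}

In this section we attach to each realisation a Poisson map whose degree is the index, following the method of \cite{Ts,BK}.

For a prime $\ell$ let $k_\ell$ be an algebraic closure of $\FF_\ell$. Fix a non-principal ultrafilter on the primes, and identify $\CC$ with the ultraproduct of the $k_\ell$. Statements about $\ell$ are meant to hold for all $\ell$ in some member of the ultrafilter. The Frobenius maps define an automorphism $\Fr$ of $\CC$.

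Given $\beta\notin\QQ$, these choices can be made so that $\Fr(\beta)\ne\beta$. If $\beta$ is algebraic, take an ultrafilter containing the set of primes modulo which its minimal polynomial has no root; this set is infinite by Chebotarev's theorem. If $\beta$ is transcendental, change the identification by an automorphism of $\CC$.

The Weyl algebra $A_1(k_\ell)$ has centre $k_\ell[u,v]$, where $u=p^\ell$ and $v=q^\ell$. Its skew field of fractions $D_1(k_\ell)$ has dimension $\ell^2$ over $k_\ell(u,v)$. Elements of $D_1$ have reductions in $D_1(k_\ell)$, which we denote by the same letters. For a Weyl pair $(P,Q)$ in $D_1(k_\ell)$, the monomials $P^iQ^j$ with $0\le i,j<\ell$ are independent over the centre, as one sees by applying $\ad(P)$ and $\ad(Q)$. They are therefore a basis, and $P^\ell$ and $Q^\ell$ are central. We shall use the standard identities
\begin{equation}\label{ident}
\begin{gathered}
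(QP)^\ell-QP=Q^\ell P^\ell,\qquad (p+cq^{-1})^\ell=u+(c^\ell-c)v^{-1},\\
(p+cq^k)^\ell=u+c^\ell v^k\qquad(k\ne-1,\ |k|<\ell-1).
\end{gathered}
\end{equation}

A homomorphism $\iota$ from $A_1$ or $\cA$ to $\cA$ thus induces maps between the centres. Their degrees are bounded, so they define a homomorphism $\bar\iota$ into $\CC[u,v^{\pm1}]$. This construction respects composition.

Now let $f$ be a realisation with parameter $\beta$, and let $P,Q$ be as in \eqref{PQ}. Put
$$x=X^\ell,\quad y=Y^\ell,\quad h=H^\ell-H,\quad\bar P=P^\ell,\quad\bar Q=Q^\ell,\quad\mu=\beta^\ell-\beta .$$
Since $X^\ell=Q^\ell\prod_{i\in\FF_\ell}(QP+\beta+i)$, we obtain from \eqref{ident}
\begin{equation}\label{classical}
x=\bar Q^2\bar P+\mu\bar Q,\qquad y=-\bar P,\qquad h=2\bar Q\bar P+\mu .
\end{equation}
The polynomials $x,y,h$ have bounded degree. They define elements of $\CC[u,v]$, and hence a map
$$\bar f:\CC^2\to S_\mu=\{h^2+4xy=\mu^2\},\qquad\mu=\Fr(\beta)-\beta .$$
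We call $\bar f$ the {\it classical limit} of $f$.

Give $k_\ell[u,v]$ and $\CC[u,v]$ the Poisson bracket with $\{u,v\}=1$. If $\tilde a,\tilde b$ are lifts of central elements $a,b$ to the Weyl algebra over the Witt vectors of length two, then $[\tilde a,\tilde b]=-\ell\{a,b\}$ \cite{BK}. The triple $X,Y,H$ lifts as a triple, because it is defined over a smooth finitely generated $\ZZ$-algebra. Modulo $\ell^2$ we have
$$[H^\ell-H,Y^\ell]=Y^\ell\big((H-2\ell)^\ell-H^\ell+2\ell\big)=2\ell\,Y^\ell .$$
Hence $\{h,y\}=-2y$, that is, $\{\bar P,\bar Q\}=1$. So $x,y,h$ is an $\s$ triple for the Poisson bracket, and $\bar f$ is a Poisson map.

An {\it elementary move} on such a triple keeps $x$, replaces $h$ by $h+cx^m$ with $m\ge1$, and changes $y$ so as to preserve $h^2+4xy$. We also allow the moves with $x$ and $y$ exchanged.

\begin{lemma}\label{moves}
Every Poisson automorphism of $\CC[u,v]$ is $\bar\alpha$ for some $\alpha\in\Aut(A_1)$. Every elementary move on $x,y,h$ is obtained by replacing $f$ by an equivalent realisation with the same parameters.
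\end{lemma}
\begin{proof}
By Jung's theorem the Poisson automorphisms are generated by the maps $u\mapsto u+cv^k$ and $v\mapsto v+cu^k$. These lift by \eqref{ident}. The automorphism of $\cU(\s)$ which induces $\exp\ad(cX^m)$ fixes $X$ and the Casimir operator. It maps $H$ to $H+E$ with $E=-2mcX^m$. Since $[H,E]=2mE$, Jacobson's formula gives $(H+E)^\ell-(H+E)=h+E^\ell$. The same argument applies to $Y$.
\end{proof}

We call $\bar f$ Galois if the corresponding extension of function fields is Galois.

\begin{proposition}\label{degree}
The degree of $\bar f$ is the index of $f$. If $f$ is Galois, so is $\bar f$.
\end{proposition}
\begin{proof}
Put $L_\ell=k_\ell(y,h)=k_\ell(\bar P,\bar Q)$. A generically \'etale map $(y,h)$ of the plane has degree $n$ iff its general fibre has $n$ points. It is then Galois iff its fibre square has $n$ dominant components. In bounded degree these are constructible conditions on the coefficients. It is therefore enough to prove both statements for the extension $k_\ell(u,v)/L_\ell$.

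Let $U_\ell$ and $K_\ell$ be the algebra and the skew field generated by the reductions of $X,Y,H$. The monomials $P^iQ^j$ with $0\le i,j<\ell$ are a basis of $K_\ell$ over $L_\ell$. Hence
$$[D_1(k_\ell):K_\ell]=[k_\ell(u,v):L_\ell],\qquad K_\ell=L_\ell U_\ell,\qquad D_1(k_\ell)=k_\ell(u,v)K_\ell .$$
In the basis of Lemma \ref{finite}, left multiplication by $p$ and $q$ is given by matrices over $K_f$. Reducing these identities shows that $\sum d_iK_\ell$ is stable under $p$ and $q$, so it equals $D_1(k_\ell)$. The reduced matrices also define an action of $A_1(k_\ell)$ on $K_\ell^n=\bigoplus e_iK_\ell$, in which $d_i\kappa\cdot e_1=e_i\kappa$ for $\kappa\in U_\ell$. So the $d_i$ remain independent over $U_\ell$, and hence over $K_\ell$. This proves the first statement.

Suppose that $K_f$ is the fixed field of a finite group $G$. Then $n\le|G|$ by Artin's lemma for skew fields \cite{Ja}. Each $g\in G$ reduces to a homomorphism $A_1(k_\ell)\to D_1(k_\ell)$ which fixes $U_\ell$ and maps the centre into the centre. As $u$ and $v$ are algebraic over $L_\ell$, it induces an $L_\ell$-automorphism of $k_\ell(u,v)$. This automorphism determines the reduction of $g$, because $D_1(k_\ell)=k_\ell(u,v)K_\ell$. So the extension $k_\ell(u,v)/L_\ell$ has at least $n$ automorphisms and is Galois.
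\end{proof}

\section{Poisson maps from the plane to a quadric}

This section is purely geometric. We describe the birational Poisson maps $\CC^2\to S_\mu$, and then the Galois ones when $\mu\ne0$.

Let $\tilde S_\mu$ be the $\Aone$-bundle over $\PP^1$ obtained by gluing two planes by means of
$$(\bar P,\bar Q)\mapsto(-\bar Q^2\bar P-\mu\bar Q,\ \bar Q^{-1}).$$
It is simply connected, its Picard group is $\ZZ$, and it carries the symplectic form $\omega=d\bar P\wedge d\bar Q$. The map $\tilde S_\mu\to S_\mu$ given by \eqref{classical} is an isomorphism if $\mu\ne0$, and is the blow-up of the vertex if $\mu=0$. We use the following known results.

\begin{enumerate}
\item[{\bf G1}] A smooth affine surface dominated by the plane has logarithmic Kodaira dimension $-\infty$, and therefore has an $\Aone$-fibration (Miyanishi--Sugie and Fujita; see \cite{Mi}).
\item[{\bf G2}] Each fibre of an $\Aone$-fibration of a smooth affine surface is supported on a disjoint union of affine lines. The fibration is a locally trivial bundle over the set of reduced irreducible fibres \cite{Mi}.
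\item[{\bf G3}] A polynomial in two variables whose general fibre is an affine line is part of a coordinate system (Abhyankar--Moh and Suzuki; see \cite{Mi}).
\item[{\bf G4}] Let $\Gamma$ be the group of automorphisms of $\CC[S_\mu]$ generated by the elementary moves. Every automorphism of $\CC[S_\mu]$ is an element of $\Gamma$ composed with a linear map in $x,y,h$ \cite{ML}. Every $\Aone$-fibration of $S_\mu$ over an affine curve is, up to automorphisms, the one given by $y$ \cite{Da}.
\end{enumerate}

We note two consequences. First, any two Poisson triples which generate $\CC[S_\mu]$ are related by elementary moves. Indeed, up to a scalar factor they differ by an automorphism, so by {\bf G4} we may assume that they span the same Lie algebra. They are then conjugate under moves with $m=1$.

Second, let $Z$ be a smooth rational affine surface. An $\Aone$-fibration of an open subset of $Z$ extends to a morphism $Z\to\PP^1$ with the same general fibres. This is because $Z$ contains no complete curve, so that these fibres are already closed in $Z$.

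\subsection{Birational maps}

The proof of the next result uses dual divisors at infinity, as in \cite{FJ}.

\begin{proposition}\label{open}
Let $W\subset\tilde S_\mu$ be an open subset isomorphic to the plane. After elementary moves on $x,y,h$, there are coordinates $\bar P,\bar Q$ on $W$ with $\{\bar P,\bar Q\}=1$ in which \eqref{classical} holds for $\mu$ or for $-\mu$. The complement of $W$ is an irreducible curve, along which $\bar P$ vanishes and $\bar Q$ has a simple pole.
\end{proposition}
\begin{proof}
The complement of the affine set $W$ is a union of curves. They form a basis of $\Pic(\tilde S_\mu)=\ZZ$, so there is just one, say $C$. Complete $\tilde S_\mu$ to a ruled surface by adding a section $T$. The canonical class is $-2T$, so $T^2=2$. If $F$ is a fibre, the class $\Sigma=T-2F$ satisfies $\Sigma\cdot T=0$, $\Sigma\cdot\overline C=\pm1$ and $\Sigma^2=-2$.

Now complete $W$ to $V_0=\PP^2$, with line at infinity $E_0$. Blow up the centre of the valuation $\ord_C$ repeatedly. This gives surfaces $V_i$ with exceptional curves $E_i$, and ends with $E_N=\overline C$. The curves $E_0,\dots,E_i$ are a basis of $\Pic(V_i)$. Let $\Lambda_i\in\Pic(V_i)$ have product $1$ with $E_i$ and $0$ with the others, and identify classes with their pull-backs. On a common resolution of the two completions, $\Lambda_N$ and $\pm\Sigma$ have the same products with all boundary curves. Hence $\Lambda_N^2=-2$.

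Set $a_i=1+\ord_{E_i}\omega$. Then $a_0=-2$ and $a_N=1$, and the canonical class $K$ satisfies $K\cdot\Lambda_i=a_i-1$. If the centre in $V_i$ lies on $E_i$ only, we call it {\it free}, and then
$$a_{i+1}=a_i+1,\qquad\Lambda_{i+1}=\Lambda_i-E_{i+1}.$$
If the centre is $E_i\cap E_j$, then
$$a_{i+1}=a_i+a_j,\qquad\Lambda_{i+1}=\Lambda_i+\Lambda_j-E_{i+1}.$$
By induction, whenever $E_i$ meets $E_j$ we have $a_ia_j\ge0$ and $(a_i,a_j)\ne(0,0)$.

Let $k+1$ be the first index with $a_{k+1}>0$. By the above, the centres in $V_{k-1}$ and $V_k$ are free, and $(a_{k-1},a_k,a_{k+1})=(-1,0,1)$. From then on $a_i$ does not decrease, and it increases unless the centre lies on $E_k$. Since $a_N=1$, all later centres lie on $E_k$. With $r=N-k$ we obtain
$$-2=\Lambda_N^2=r^2\Lambda_k^2-r .$$
But $\Lambda_k^2\equiv K\cdot\Lambda_k=-1$ modulo $2$. Hence $r=1$ and $\Lambda_k^2=-1$. The class $\Lambda=\Lambda_{k-1}$ on $V_{k-1}$ therefore has $\Lambda^2=0$ and $K\cdot\Lambda=-2$.

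The class $\Lambda$ has positive degree on a general line, so Riemann--Roch gives $h^0(\Lambda)\ge2$. Let $M\ne0$ be its moving part. Write $\Lambda=\Lambda^+-\Lambda^-$, where $\Lambda^\pm$ are effective boundary divisors without common components and $\Lambda^+\ne0$. The coefficient of $E_{k-1}$ in $\Lambda$ is $\Lambda^2=0$. So each component $E$ of $\Lambda^\pm$ satisfies $\Lambda^+\cdot E=\Lambda^-\cdot E\ge0$. Thus $\Lambda^\pm$ are nef and orthogonal to $\Lambda$, and hence orthogonal to $M$. By the Hodge index theorem they are proportional to $M$, and so is $\Lambda$. As $\Lambda$ is primitive and $\Lambda-M$ is effective, $M=\Lambda$.

Consequently $\Lambda$ defines a $\PP^1$-fibration of $V_{k-1}$ with section $E_{k-1}$. The other boundary curves lie in fibres, and the support of $\Lambda^+$ contains a whole fibre. By {\bf G3} the fibration is given on $W$ by a coordinate $\bar P$. Choose a second coordinate $\bar Q$ with $\{\bar P,\bar Q\}=1$.

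The boundary is connected, so the fibre through the free centre on $E_{k-1}$ contains no boundary curve. We may assume that it is the closure of the line $\bar P=0$. Then $(\bar P,\bar Q^{-1})$ are local coordinates at this centre. After the two remaining free blow-ups we obtain coordinates $(\bar Q(\bar Q\bar P+c),\bar Q^{-1})$ along $C$, for some $c\in\CC$. The polynomials on $W$ which are regular along $C$ therefore form the ring $\CC[S_c]$, embedded by \eqref{classical} with $c$ in place of $\mu$. They also form the ring $\CC[S_\mu]$. The two generating triples are related by elementary moves, and so $c=\pm\mu$.
\end{proof}

\begin{lemma}\label{immersion}
A birational Poisson map $\CC^2\to S_\mu$ lifts to an open immersion into $\tilde S_\mu$.
\end{lemma}
\begin{proof}
A lift preserves the symplectic forms, so it is \'etale, and it is an open immersion by Zariski's main theorem. Its existence needs proof only for $\mu=0$. Write $\bar Q=a/b$ with $a,b$ coprime polynomials. Then $\bar P=cb^2$ for a polynomial $c$, and $(x,y,h)=(ca^2,-cb^2,2cab)$. Moreover
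$$1=\{\bar P,\bar Q\}=b\{c,a\}-a\{c,b\}+2c\{b,a\}.$$
At a common zero of $a$ and $b$, the functions $\sqrt c\,a$ and $\sqrt c\,b$ would be local coordinates, and the map would be two-to-one nearby. So there is no common zero, and the map lifts to the blow-up.
\end{proof}

\subsection{Galois maps}

From now on $\mu\ne0$ and $S=S_\mu$. Consider an $\Aone$-fibration of $S$ onto $\PP^1$ with irreducible fibres. Let $t$ be an affine coordinate on $\PP^1$, and suppose that the fibre $t=0$ has multiplicity $m\ge2$. Remove from $S$ the fibre $t=\infty$ and all the other multiple fibres. Let $Z$ be the normalisation of the remaining surface in the extension $v^m=t$. Surfaces of this kind were studied by W. Danielewski and K.-H. Fieseler \cite{Fi}.

\begin{lemma}\label{charts}
The divisor $v=0$ on $Z$ is a disjoint union of reduced lines $F_1,\dots,F_m$. The open set $Z_i=Z\setminus\bigcup_{j\ne i}F_j$ is a trivial $\Aone$-bundle over an open subset of the $v$-line, with a fibre coordinate $u_i$ such that $\omega=du_i\wedge dv$. For $i\ne j$, the difference $u_i-u_j$ is a function of $v$ with a pole of order $k_{ij}\ge2$ at $v=0$.
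\end{lemma}
\begin{proof}
The covering is \'etale with group $\ZZ_m$ and the affine line is simply connected. This gives the first statement, and the second follows from {\bf G2}. We may take the forms $u_i\,dv$ to be the translates of $u_1\,dv$ under $\ZZ_m$. The difference $u_i-u_j$ is a function of $v$, and it has a pole since $F_i$ and $F_j$ define different valuations. The map $g\mapsto{\rm Res}_{v=0}\big(g^*(u_1dv)-u_1dv\big)$ is a homomorphism $\ZZ_m\to\CC$, so it vanishes. Hence the pole is not simple.
\end{proof}

Write $u_i=u_1-\sigma_i(v)$. Let $\phi=c(v)\prod_{j=1}^d(u_1-r_j(v))$ be an element of $\CC(v)[u_1]$, factorised over the Puiseux series at $v=0$. By Gauss's lemma,
\begin{equation}\label{gauss}
\ord_{F_i}\phi=\ord\,c+\sum_{j=1}^d\min\big(0,\ord(r_j-\sigma_i)\big).
\end{equation}

\begin{lemma}\label{onefibre}
An $\Aone$-fibration of $S$ onto $\PP^1$ with irreducible fibres has at most one multiple fibre.
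\end{lemma}
\begin{proof}
Choose a coordinate $\xi$ on the generic fibre with $\omega=d\xi\wedge dt$. A non-constant $\phi\in\CC[S]$ has the form $a(t)\xi^d+\cdots$ with $d\ge1$. The expression $a(t)(\partial/\partial t)^d$ does not depend on the choice of $t$. It is a rational section of a line bundle of degree $2d$ on $\PP^1$, and by {\bf G2} it has no pole at a reduced fibre.

Suppose that $t=0$ has multiplicity $m\ge2$, and apply \eqref{gauss}. Here $c(v)=a(v^m)(mv^{m-1})^{-d}$. By Lemma \ref{charts}, for each $j$ at most one $i$ has $\ord(r_j-\sigma_i)>-2$. Summing over $i$ gives $m\,\ord\,c\ge2d(m-1)$, that is,
$$\ord_{t=0}\,a\ \ge\ d\Big(1+\frac{m-2}{m^2}\Big).$$
The multiplicities of two fibres are coprime, since $\Pic(S)$ has no torsion. So if there were two multiple fibres, one would have $m\ge3$, and the section would have more than $2d$ zeros.
\end{proof}

\begin{proposition}\label{cover}
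Let $\bar f:\CC^2\to S$ be a Galois Poisson map of degree $n\ge2$. There are coordinates $u,v$ on $\CC^2$ with $\{u,v\}=1$, and an open plane $W\subset S$ with coordinates $\xi,\pi$ satisfying $\{\xi,\pi\}=1$, such that
$$\bar f^{-1}(W)=\{v\ne0\},\qquad\pi\circ\bar f=v^{-n}.$$
The function $\pi$ has a pole of order $n$ along $S\setminus W$.
\end{proposition}
\begin{proof}
{\it The branch curve.} The map $\bar f$ is \'etale, so $\CC^2$ is an open subset of the normalisation of $S$ in its function field. As $S$ is smooth and simply connected, this finite covering is branched along a non-empty curve $B$. The covering is Galois, so every point over $B$ is ramified and $\bar f$ misses $B$. Hence $S\setminus B$ has only constant units. Since $\Pic(S)=\ZZ$, the curve $B$ is irreducible and not principal. Let $Z\supseteq\CC^2$ be the preimage of $S\setminus B$.

By {\bf G1}, $S\setminus B$ has an $\Aone$-fibration. It extends to $S\to\PP^1$, with $B$ in a fibre. If this map were not onto, then by {\bf G4} we could take $B$ to be a component of $y=0$. Then $S\setminus B$ would be a plane, which has no connected \'etale covering of degree $n$. So the map is onto. Its fibres are irreducible because $\Pic(S)$ has rank one. Choose the coordinate $t$ so that $B$ lies over $t=\infty$.

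{\it The covering.} The geometric generic fibre is simply connected. So the algebraic closure $L$ of $\CC(t)$ in $\CC(Z)$ is Galois of degree $n$ over $\CC(t)$. The integral closure of $\CC[t]$ in $L$ consists of polynomials on $\CC^2$. It is thus the ring of a rational curve with only constant units, that is, a ring $\CC[v]$. After affine changes of $v$ and $t$ we have $t=v^n$.

Since $Z$ is \'etale over $S$, the multiplicity $m$ of the fibre $t=0$ is divisible by $n$, and $v$ is an $(m/n)$-th power on $\CC^2$. As $L=\CC(v)$, we get $m=n$. By Lemma \ref{onefibre} there is no other multiple fibre. So $Z$ is the surface of Lemma \ref{charts}, and each $Z_i$ is a plane. Also $W=\{t\ne0\}\subset S$ is a plane with Poisson coordinates $\xi$ and $\pi=t^{-1}$. It remains to show that $\CC^2$ is one of the $Z_i$.

{\it The open plane.} Extend a coordinate of $\CC^2$ to an $\Aone$-fibration of $Z$. By {\bf G2}, $Z\setminus\CC^2$ is then a disjoint union of affine lines, and these form a basis of $\Pic(Z)$. Each of them is either one of the $F_i$ or finite over the $v$-line. Let $I$ be the set of those $i$ for which $F_i$ meets $\CC^2$, and let $Z'=\bigcup_{i\in I}Z_i$. The set $I$ is not empty, since $v$ is not a unit on $\CC^2$. The group $\Pic(Z')$ is generated by the $F_i$, $i\in I$, with the single relation $\sum F_i=0$. The components of $Z'\setminus\CC^2$ are finite over the $v$-line and form a basis of this group.

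Suppose that $|I|\ge2$. Choose $i\ne i'$ in $I$ with $k=k_{ii'}$ minimal, and put $k_{jj}=0$. By the ultrametric inequality, $k_{ij}=k_{i'j}$ for $j\in I\setminus\{i,i'\}$. Hence $k_{ij}\equiv k_{i'j}$ modulo $k$ for all $j\in I$. Taking the coefficient of $F_i$ minus that of $F_{i'}$ defines a surjection $\chi:\Pic(Z')\to\ZZ_k$.

Let $C$ be a component of $Z'\setminus\CC^2$, and let $\phi\in\CC[v^{\pm1}][u_1]$ be its monic equation. Each branch of $C$ over $v=0$ meets some $F_j$ with $j\in I$, so the corresponding root of $\phi$ has the same polar part as $\sigma_j$. By \eqref{gauss} this root contributes $-k_{ij}$ to $\ord_{F_i}\phi$ and $-k_{i'j}$ to $\ord_{F_{i'}}\phi$. Therefore $\chi(C)=0$. This is impossible, since these curves generate $\Pic(Z')$ and $k\ge2$. Thus $I=\{i\}$, so $\Pic(Z')=0$ and $\CC^2=Z_i$.
\end{proof}

\section{Classification of Galois realisations}

We now lift the results of section 5 to $A_1$ and prove Theorem \ref{intro-2}.

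\subsection{Index one}

\begin{theorem}\label{index1}
A realisation of index one is equivalent to $f_\beta$ for a unique $\beta\in\CC$.
\end{theorem}
\begin{proof}
The map $\bar f$ is birational by Proposition \ref{degree}. By Lemma \ref{immersion}, Proposition \ref{open} and Lemma \ref{moves}, we may replace $f$ by an equivalent realisation with $y=-u$. Then $Y^\ell=-p^\ell$, so $Y$ has degree zero in $q$, and $Y=-p$. Now $H-2\theta$ commutes with $p$ and so lies in $\CC[p]$. After applying an element of $\cT$ we have $H=2\theta+\beta$ for some $\beta$. Finally $X-(q^2p+\beta q)$ commutes with $p$ and has weight one, so it vanishes. Uniqueness follows from Lemma \ref{stab}.
\end{proof}

\subsection{Higher index}

\begin{theorem}\label{classif}
Let $f$ be a realisation of index $n\ge2$ whose parameters are not in $\QQ$. If $f$ is Galois, or if $n=2$, then $f$ is equivalent to some $f_{\beta,z}$ with $z$ of degree $n$.
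\end{theorem}
\begin{proof}
Make the choices in section 4 so that $\mu\ne0$. In both cases $\bar f$ is Galois of degree $n$, by Proposition \ref{degree}. Apply Proposition \ref{cover}, and then apply Proposition \ref{open} to $W$. By Lemma \ref{moves} we may replace $f$ by an equivalent realisation for which neither a change of $u,v$ nor any move is needed. Replacing $\beta$ by $2-\beta$ changes the sign of $\mu$. So we can choose the parameter $\beta$ such that the pair \eqref{PQ} has as $\ell$-th powers the coordinates $\bar P,\bar Q$ of $W$. In particular $\bar Q\in\CC[u,v^{\pm1}]$.

{\it Step 1: $Q\in\cA$.} The reduction of $\cA$ contains $QP$ and the two elements
$$X=Q\,(QP+\beta),\qquad Q^\ell P^{\ell-1}=Q\prod_{i=0}^{\ell-2}(QP-i).$$
As $\beta\notin\FF_\ell$, the two polynomials in $QP$ are coprime. So the reduction of $\cA$ contains $Q$. The equation $2QP=H-\beta$ bounds the weights of $Q$ and its degree in $p$ independently of $\ell$. Hence $Q\in\cA$. Thus $f=\iota\circ f_\beta$, where $\iota:A_1\to\cA$ maps $(p,q)$ to $(P,Q)$.

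{\it Step 2: the coordinate $z$.} The functions $\xi,\pi$ are polynomials in $\bar P,\bar Q$ and define a Poisson automorphism. By Lemma \ref{moves} there is $z$ in the $\Aut(A_1)$-orbit of $q$ with $z^\ell=\pi(p^\ell,q^\ell)$. Then $\iota(z)^\ell=q^{-n\ell}$, so $\iota(z)$ has degree zero in $p$ and equals $q^{-n}$. Along $C=S\setminus W$ the function $\pi$ has a pole of order $n$, while $\bar P$ vanishes and $\bar Q$ has a simple pole. Together with Lemma \ref{monic}, this shows that $z$ has degree $n$ in $q$ and a scalar leading coefficient. After rescaling $z$, and composing $f$ with a scaling of $A_1$, we may assume that $z$ is a coordinate of degree $n$ with $\iota(z)=q^{-n}$.

{\it Step 3: comparison with $\iota_1=\iota_{\beta,z}$.} By \eqref{rho} we have $\iota=\tau\iota_1$, where $\tau$ fixes $q$ and adds a Laurent polynomial to $\theta$. Let $\nu$ be the order of vanishing along $v=0$. The maps $\bar f$ and $\bar f_{\beta,z}$ are \'etale, and both pull $\pi$ back to a multiple of $v^{-n}$. So both map the line $v=0$ onto a dense subset of $C$, and
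$$\nu\circ\bar\tau\circ\bar\iota_1=\ord_C=\nu\circ\bar\iota_1 .$$
The field $\bar\iota_1(\CC(u,v))$ has index $n$ and is fixed by the $n$ automorphisms $\bar g_\zeta$, so these form its Galois group. The Galois group acts transitively on the extensions of a valuation. Hence $\nu\circ\bar\tau\circ\bar g_\zeta=\nu$ for some $\zeta$.

Put $\tau'=\tau g_\zeta$. Then $\iota=\tau'\iota_1$, with $\tau'(q)=\zeta q$ and $\tau'(p)=\zeta^{-1}(p+r(q))$ for a Laurent polynomial $r$. Since $\nu(\bar\tau'(u))=0$, the identities \eqref{ident} show that $r$ has at most a simple pole. After composing $f$ with an automorphism of $A_1$, we may therefore assume that $\tau'(q)=q$ and $\tau'(\theta)=\theta+\kappa$ with $\kappa\in\CC$. By \eqref{Xlead}, $X=-p-\kappa q^{-1}+O(1)$. As $X\in A_1$, we conclude that $\kappa=0$ and $f=f_{\beta,z}$.
\end{proof}

\begin{corollary}\label{index2}
A realisation of index two whose parameters are not in $\QQ$ is equivalent to one of those in Example \ref{ex2}. Two of the latter are equivalent iff they have the same $\beta$ and the same $c^3$.
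\end{corollary}
\begin{proof}
Using $\cT$ to complete the square, we bring a coordinate of degree two to the form $z=q^2+\phi(p)$. The polynomial $\phi$ is not constant, since $z$ is irreducible. Suppose that its leading term is $bp^d$ with $d\ge2$. Filter $A_1$ by giving $q$ degree $d$ and $p$ degree $2$. Since $\ad(z)$ is locally nilpotent, so is the Hamiltonian vector field of its symbol $v^2+bu^d$. The equation $\dot u^2=4({\rm const}-bu^d)$ then has a non-constant polynomial solution, which is impossible by degrees. So $d=1$, and rescaling gives $z=p+q^2+c$. Now apply Theorems \ref{classif} and \ref{inequiv} and Corollary \ref{moduli}.
\end{proof}

\section{Other examples}

Lemma \ref{regular} applies to any $\beta$-adapted pair in $\cA$. We end with a family of such pairs whose realisations are not Galois.

Set $s=q(\theta+\beta+\frac12)$ and $\xi=q^{-1}$. Then $[\xi,s]=1$, and $\cA$ is obtained from the Weyl algebra $\CC\langle s,\xi\rangle$ by inverting $\xi$. Let $F$ be a monic polynomial of degree $j\ge2$. For commuting variables $s,t,r$ with $r^2=t-s$, put
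$$\Phi=-2\int_0^rF(t-\lambda^2)\,d\lambda .$$
Taking partial derivatives in the coordinates $s,t$, we have
$$\partial_s\Phi=\frac{F(s)}r,\qquad(\partial_s+\partial_t)\Phi=-2\int_0^rF'(t-\lambda^2)\,d\lambda=r\,\sigma(s,t),$$
where $\sigma=\sum\sigma_{ab}s^at^b$ is a polynomial. Define elements of $\cA$ by
\begin{equation}\label{other}
P=s+\big(qF(s)\big)^2-\tfrac12q,\qquad Q=-q^{-1}+\sum_{a,b}\sigma_{ab}\,s^a\,qF(s)\,P^b .
\end{equation}

\begin{theorem}\label{nongalois}
The pair $(-P,-Q)$ is a $\beta$-adapted Weyl pair. The corresponding realisation has index $2j$ and is not Galois.
\end{theorem}
\begin{proof}
The leading terms are as required, so for the first statement we only need $[P,Q]=1$. Let $\xi$ act as $\partial_s$ on $\CC[t,r^{\pm1}]e^\Phi$. Let $M$ be the $\CC\langle s,\xi\rangle[t]$-submodule generated by $\psi_0=e^\Phi$ and $\psi_1=r^{-1}e^\Phi$. These satisfy
\begin{equation}\label{rel}
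\xi\psi_0=F(s)\psi_1,\qquad\xi(t-s)\psi_1=F(s)\psi_0-\tfrac12\psi_1 .
\end{equation}
Using \eqref{rel}, every element of $M$ can be written as
$$a(s,t)\psi_0+b(s,t)\psi_1+\sum_{k\ge1}c_k(t)\xi^k\psi_1 .$$
This expression is unique, because $\xi^k\psi_1$ has a pole of order exactly $2k+1$ along $r=0$. Hence \eqref{rel} are defining relations for $M$. After inverting $\xi$ they become $\psi_0=qF(s)\psi_1$ and $t\psi_1=P\psi_1$. So $\cA\otimes_{\CC\langle s,\xi\rangle}M$ is a free $\cA$-module with basis $\psi_1$.

The module $M$ is stable under $\partial_t$, since
$$\partial_t\psi_1=-\xi\psi_1+\sigma\psi_0,\qquad\partial_t\psi_0=-\xi\psi_0+(t-s)\sigma\psi_1 .$$
The first formula says that $\partial_t\psi_1=Q\psi_1$. Both $t$ and $\partial_t$ commute with $\cA$. Therefore $\psi_1=(\partial_tt-t\partial_t)\psi_1=(PQ-QP)\psi_1$, and $[P,Q]=1$.

To find the classical limit, let the same operators act on $k_\ell(t,r)e^\Phi$, where $e^\Phi$ is now a formal symbol. By Jacobson's formula, $\xi^\ell$ and $\partial_t^\ell$ act as multiplication by $(F(s)/r)^\ell$ and $(\partial_t\Phi)^\ell$. So $\xi$ is invertible, and the action identifies the centre $k_\ell(s^\ell,\xi^\ell)$ of $D_1(k_\ell)$ with $k_\ell(t^\ell,r^\ell)$. Evaluating on $\psi_1$ shows that $P^\ell$ and $Q^\ell$ correspond to $t^\ell$ and $(\partial_t\Phi)^\ell$. The field extension defined by the classical limit is thus isomorphic to $\CC(t,r)/\CC(t,\partial_t\Phi)$. Now
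$$\partial_t\Phi=-\frac{F(t-r^2)}r-2\int_0^rF'(t-\lambda^2)\,d\lambda=-\frac{F(t)}r+\dots+\frac{(-1)^j}{2j-1}\,r^{2j-1}.$$
As a rational function of $r$ this has degree $2j$. Its two poles have the different orders $1$ and $2j-1$, so the extension is not Galois. The theorem follows from Proposition \ref{degree}.
\end{proof}

\end{document}
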